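\documentclass{llncs}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[unicode]{hyperref}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{A Counter Attack on the Discrepancy\\ of Quasi-Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle
\begin{abstract}
In 1986 J\'ozsef Beck proved that for any infinite $\pm1$ sequence $(x_n)$ the
sums $x_{\lfloor\alpha\rfloor}+x_{\lfloor2\alpha\rfloor}+\dots+x_{\lfloor k\alpha\rfloor}$
are unbounded for almost every real $\alpha\ge1$. How fast they must grow
remained open. Within the first $N$ terms the best lower bounds, due to Vijay,
were $N^{1/6}/50$ for the worst $\alpha$ and $(\log N)^{1/4-o(1)}$ for almost
every $\alpha$. We determine both rates. By running a counter along every
homogeneous progression in the sequence of sign changes, we show that the
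answer for the worst $\alpha$ is $N^{1/3}$, up to a constant factor. For almost
every $\alpha$ we show that a bound $O(\log N\cdot\omega(\log\log N))$, with
$\omega$ positive and non-decreasing, is achieved by some sequence if, and only
if, $\sum 1/\omega(m)$ converges. In this sense no sequence does better than
the alternating one.
\end{abstract}

\section{Introduction}
Combinatorial discrepancy theory asks how evenly a two-colouring can split all
members of a given family of sets~\cite{BeckSos}. When the ground set is
$\{1,\dots,N\}$, a colouring is a $\pm1$ sequence $x_1,\dots,x_N$, and the
discrepancy of a family $\mathcal S$ is
$\min_x\max_{S\in\mathcal S}|\sum_{n\in S}x_n|$.

The classical examples come from arithmetic. The family of all arithmetic
progressions has discrepancy of order $N^{1/4}$, by the theorems of
Roth~\cite{Roth} and of Matou\v{s}ek and Spencer~\cite{MS}. For the homogeneous
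progressions $d,2d,\dots,kd$ Erd\H{o}s conjectured that the discrepancy is
unbounded. Konev and Lisitsa~\cite{KL} showed that it exceeds $2$ from $N=1161$
onwards, and Tao~\cite{Tao} proved the conjecture in full.

A different problem arises when the common difference is allowed to be a real
number $\alpha\ge1$. A \emph{quasi-progression} with difference $\alpha$ is a set
$\{\lfloor i\alpha\rfloor : s\le i\le t\}$, where $s$ and $t$ are positive
integers. For a $\pm1$ sequence $(x_n)$ put
$$
D_\alpha(N)=\max_{s\le t,\ \lfloor t\alpha\rfloor\le N}
   \Big|\sum_{i=s}^t x_{\lfloor i\alpha\rfloor}\Big|,
\qquad
D(N)=\max_{\alpha\ge1}D_\alpha(N),
$$
an empty maximum being $0$. Insisting on $s=1$ changes these quantities by a
factor of at most $2$. There are two natural questions. How small can $D(N)$ be?
And how slowly can $D_\alpha(N)$ grow for a typical $\alpha$, if the sequence is
chosen before $\alpha$?

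Beck~\cite{Beck86} proved that for every sequence and almost every $\alpha$ one
has $D_\alpha(N)\ge\log^*N$ for infinitely many $N$. Vijay~\cite{Vijay} improved
this to $(\log N)^{1/4-o(1)}$ and gave the lower bound $\frac1{50}N^{1/6}$ for
the first question. We know of no later improvement of either bound. In the
other direction, a random sequence has $D(N)=O(\sqrt{N\log N})$. The alternating
sequence has $D_\alpha(N)=O(\log N(\log\log N)^{1+\varepsilon})$ for almost every
$\alpha$, by a theorem of Khintchine~\cite{Khintchine}.

Our argument has a point in common with that of Konev and Lisitsa~\cite{KL}. They attach a
counter automaton to every homogeneous progression, turn a bound on the
discrepancy into constraints on the states of the counters, and refute the
constraints jointly. We run similar counters on the \emph{sign changes} of
$(x_n)$. A bound on $D(N)$ then becomes one quadratic constraint on their final
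states, and this can be refuted by hand, with no SAT solver. For a typical
$\alpha$ we use a localised version of the quadratic constraint, and show that
each of infinitely many finite portions of the sequence rules out a new set of
differences of definite measure.

In this paper we settle both questions. We prove that every sequence has
$D(N)\ge\frac19N^{1/3}$, and that one infinite sequence has $D(N)=O(N^{1/3})$ for
all $N$. We also prove that, for every sequence and every positive non-decreasing
function $\omega$ with $\sum_m1/\omega(m)=\infty$, the ratio
$D_\alpha(N)/(\log N\cdot\omega(\log\log N))$ is unbounded for almost every
$\alpha$. The alternating sequence shows that the condition on $\omega$ cannot
be weakened.

\section{Counter Encoding}
We write $e(y)=e^{2\pi\ii y}$, and $\|y\|$ for the distance from $y$ to the
nearest integer. The notation $A\ll B$ means $A=O(B)$, and in this section all
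implied constants are absolute. Integrals and $L^2$ norms are taken over $[0,1]$
unless stated otherwise.

Fix a $\pm1$ sequence $(x_n)$, set $x_0=x_1$, and let
$$
g_n=\tfrac12(x_{n-1}-x_n)\in\{-1,0,1\}.
$$
We call $n$ a \emph{sign change} if $g_n\ne0$. We describe a quasi-progression by
its \emph{slope} $\theta=1/\alpha\in(0,1]$, and we use the sawtooth function
$\psi(y)=\lceil y\rceil-y-\frac12$. It has period $1$, mean zero and Fourier
coefficients $\widehat\psi(t)=1/(2\pi\ii t)$ for $t\neq0$.

The equality $\lfloor i\alpha\rfloor=n$ means that $n\theta\le i<(n+1)\theta$. So
the number of such $i$ is
\begin{equation}\label{eq:member}
\lceil(n+1)\theta\rceil-\lceil n\theta\rceil=\theta+\psi((n+1)\theta)-\psi(n\theta).
\end{equation}
For an interval of integers $W=[a,b]$ define
$$
U_W(\theta)=\theta\sum_{n\in W}x_n+2\sum_{n\in W}g_n\psi(n\theta).
$$
Multiplying (\ref{eq:member}) by $x_n$ and summing, we see that the sum of $(x_n)$
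over the members of the quasi-progression in $W$ equals
$U_W(\theta)+x_b\psi((b+1)\theta)-x_{a-1}\psi(a\theta)$. As $|\psi|\le\frac12$, we
have the following.
\begin{proposition}\label{prop:saw}
For every interval $W\subseteq[1,N]$ and every $\theta\in(0,1]$ we have
$|U_W(\theta)|\le D_{1/\theta}(N)+1$.
\end{proposition}

For each $d\le N$ consider the counter that starts in state $0$ and adds up
$g_d,g_{2d},\dots$ as far as position $N$. Its final state is
$$
c_d=\sum_{i\le N/d}g_{id}.
$$
Two classical identities connect these states with quasi-progressions. The first
is Franel's formula~\cite{Franel}, an immediate consequence of Parseval's theorem:
\begin{equation}\label{eq:franel}
\int\psi(n\theta)\psi(n'\theta)\dd\theta
=\sum_{t\ne0}\frac{\gcd(n,n')^2}{4\pi^2t^2nn'}=\frac{\gcd(n,n')^2}{12nn'}.
\end{equation}
The second is $\gcd(n,n')^2=\sum_{d\mid n,\,d\mid n'}J(d)$, where
$J(d)=d^2\prod_{p\mid d}(1-p^{-2})$ is Jordan's totient. Note that
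$J(d)\ge6d^2/\pi^2$. Expanding the square and applying both identities gives the
next statement.
\begin{proposition}\label{prop:counters}
For every $N$,
$$
\int\Big(\sum_{n\le N}ng_n\psi(n\theta)\Big)^2\dd\theta=\frac1{12}\sum_{d\le N}J(d)\,c_d^2 .
$$
\end{proposition}

These two propositions suffice for the worst $\alpha$. The remaining three are
needed for a typical $\alpha$, where we cannot integrate over all slopes.
Our first task is to obtain a quadratic constraint from a single slope, which we
do by averaging over positions. For a finite set $W$ of positive integers let
$$
P_W(y)=\sum_{n\in W}g_ne(ny).
$$
Let $\mathcal W$ be a family of disjoint intervals in $(N,2N]$, each with at most
$T$ elements, and let $\mathcal J\subseteq\{1,\dots,B\}$. Put
$$
Y(\theta)=\sum_{W\in\mathcal W}\sum_{j\in\mathcal J}|P_W(j\theta)|^2,\qquad
Z_W(\theta)=\sum_{j\in\mathcal J}P_W(j\theta),
$$
and define functions $\rho_1$ and $\rho_2$ of $\theta$ by
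$$
\sum_W|Z_W|^2=Y+\rho_1,\qquad
\sum_WU_W\overline{Z_W}=\sum_W\sum_{j\in\mathcal J}\frac{|P_W(j\theta)|^2}{\pi\ii j}+\rho_2.
$$
Let $\psi_j(y)=\psi(y)e(-jy)-\widehat\psi(j)$, and let $\sum^{(s)}_n$ denote
summation over those $n$ for which $n$ and $n+s$ lie in the same member of
$\mathcal W$. Then
\begin{align*}
\rho_1&=\sum_{j\ne j'}\sum_{|s|<T}e(-j's\theta)\sum\nolimits^{(s)}_n g_ng_{n+s}\,e((j-j')n\theta),\\
\rho_2&=\sum_{j}\sum_{|s|<T}e(-js\theta)\sum\nolimits^{(s)}_n
   g_{n+s}\big(\theta x_ne(-jn\theta)+2g_n\psi_j(n\theta)\big).
\end{align*}
The inner sums of exponentials have $L^2$ norm at most $\sqrt N$. The function
$\psi_j$ has mean zero, and
$|\widehat{\psi_j}(t)|=|\widehat\psi(t+j)|\le2B|\widehat\psi(t)|$ for $t\ne0$. By
the calculation in (\ref{eq:franel}), the square of the $L^2$ norm of an inner sum
involving $\psi_j$ is therefore
$$
\ll B^2\sum_{N<n,n'\le2N}\frac{\gcd(n,n')^2}{nn'}
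\le B^2\sum_{d\le2N}\Big(\frac{2N}d\Big)^2\frac{d^2}{N^2}=8B^2N.
$$
Hence $\rho_1$ and $\rho_2$ have norm $O(B^2T\sqrt N)$. By
Proposition~\ref{prop:saw} and the Cauchy--Schwarz inequality,
$$
\frac{Y}{\pi B}\le\big(D_{1/\theta}(2N)+1\big)\,|\mathcal W|^{1/2}\,(Y+|\rho_1|)^{1/2}+|\rho_2|.
$$
Multiply by $\pi B$, use $ab\le\frac12(a^2+b^2)$, and put
$\rho=|\rho_1|+2\pi B|\rho_2|$. This proves the following.
\begin{proposition}\label{prop:single}
For $\mathcal W$ and $\mathcal J$ as above there is a function $\rho\ge0$ with $L^2$
norm $O(B^3T\sqrt N)$ such that, for all $\theta\in(0,1]$,
$$
\sum_{W\in\mathcal W}\sum_{j\in\mathcal J}|P_W(j\theta)|^2
\le\pi^2B^2\big(D_{1/\theta}(2N)+1\big)^2|\mathcal W|+\rho(\theta).
$$
\end{proposition}

Next we pass from one slope to the slopes near it, by the argument of Gallagher's
lemma~\cite{Gallagher}. A \emph{window} is an interval of integers
$w=(aT,(a+1)T]$, where $a\ge0$ is an integer and the length $T=|w|$ is a power of
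two. Let $k_w$ be the number of sign changes in $w$, and let
$$
Q_w(y)=\frac1T\sum_{|s|<T}|P_{w\cap(w+s)}(y)|^2
=\sum_{n,n'\in w}g_ng_{n'}\Big(1-\frac{|n-n'|}T\Big)e((n-n')y).
$$
Suppose that $A$ is the union of a finite family $\mathcal W$ of windows of length
$T$. An interval $(a,a+T]$ meets at most two of them. So for every real $y_0$,
Parseval's theorem gives
\begin{align*}
2T\sum_{w\in\mathcal W}Q_w(y_0)&\ge\sum_{a\in\mathbb Z}|P_{A\cap(a,a+T]}(y_0)|^2
=\int|P_A(y_0+y)|^2\,\frac{\sin^2\pi Ty}{\sin^2\pi y}\dd y\\
&\ge\frac{4T^2}{\pi^2}\int_{|y|\le1/(2T)}|P_A(y_0+y)|^2\dd y.
\end{align*}
Substituting $y_0=h\theta_0$ and $y=h(\theta-\theta_0)$, and using $4\pi^2<40$, we
obtain the form that we need.
\begin{proposition}\label{prop:local}
Let $A$ and $\mathcal W$ be as above, let $H<h\le2H$, and let $I$ be a real interval
of length $\ell=1/(8HT)$. If $|\theta-\theta_0|\le2\ell$ for all $\theta\in I$, then
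$$
\int_I|P_A(h\theta)|^2\dd\theta\le40\,\ell\sum_{w\in\mathcal W}Q_w(h\theta_0).
$$
\end{proposition}

Finally, we show that a window with few sign changes cannot put much weight on a
small set of slopes. For $0<\delta\le\frac12$ let
$\Lambda_\delta(y)=\max(0,1-\|y\|/\delta)$. Its Fourier coefficients
$\delta\,(\sin(\pi h\delta)/\pi h\delta)^2$ are non-negative, and its mean is
$\delta$. For a set $A$ of $k\ge1$ integers let
$$
R_\delta(\theta)=\sum_{n,n'\in A}\Lambda_\delta((n-n')\theta).
$$
The Fourier expansion shows that $R_\delta\ge\delta k^2$ everywhere, while
$\int R_\delta=k+\delta(k^2-k)$. So $R_\delta-\delta k^2$ is non-negative and has
integral at most $k$. If $F\subseteq[0,1]$ has measure $f>0$, it follows that
\begin{equation}\label{eq:R}
\int_FR_\delta\le f\delta k^2+k,\qquad
\int_{\{R_\delta\ge2\delta k^2\}}R_\delta\le2k.
\end{equation}

For $t\ge1$ let $X(\theta)$ count the ordered pairs $n,n'\in A$ with
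$t/2<|n-n'|\le t$ and $\|(n-n')\theta\|\le\delta$. We claim that
\begin{equation}\label{eq:level}
\int_FX\le48\,k\sqrt{f\delta k}\qquad\text{whenever }f\delta k<1.
\end{equation}
Put $\eta=\delta/\sqrt{f\delta k}>\delta$. The part of $F$ on which $X\le16\eta k^2$
contributes at most $16\eta k^2f=16k\sqrt{f\delta k}$. As $X\le k^2$, we may now
assume that $\eta<1/16$. Cut $[0,1]$ into equal intervals of length between
$\eta/(2t)$ and $\eta/t$. Let $I$ be one on which $X$ somewhere exceeds
$16\eta k^2$, and let $p>16\eta k^2$ be the number of pairs counted by $X$ at some
point of $I$. Each of these pairs satisfies
$\|(n-n')\theta\|\le\delta+\eta\le2\eta$ on the whole of $I$. Hence
$$
R_{4\eta}\ge p/2\ge2\cdot4\eta k^2\quad\text{on }I.
$$
On the other hand, $(n-n')\theta$ varies by less than $1$ on $I$, so each pair is
counted on a subset of $I$ of measure at most $2\delta/|n-n'|\le8\delta|I|/\eta$.
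Therefore
$$
\int_IX\le\frac{8\delta}{\eta}\,p\,|I|\le\frac{16\delta}\eta\int_IR_{4\eta}.
$$
By the second inequality in (\ref{eq:R}), all such $I$ together contribute at most
$32\delta k/\eta=32k\sqrt{f\delta k}$. This proves (\ref{eq:level}).

Now let $w$ be a window, let $H\ge1$ and $\delta=1/(4H)$. Let $X_w(\theta)$ count
all ordered pairs of distinct sign changes $n,n'\in w$ with
$\|(n-n')\theta\|\le\delta$. Since $Q_w\ge0$ and
$\widehat{\Lambda_\delta}(h)\ge1/(\pi^2H)$ for $|h|\le2H$, we have
$$
\frac1H\sum_{H<h\le2H}Q_w(h\theta)
\le\pi^2\sum_{h\in\mathbb Z}\widehat{\Lambda_\delta}(h)Q_w(h\theta)
\le10\big(k_w+X_w(\theta)\big).
$$
If $f\delta k_w\ge1$, take $A$ to be the set of sign changes in $w$. Then
$X_w\le2R_{2\delta}$, and (\ref{eq:R}) gives $\int_FX_w\le6f\delta k_w^2$. If
$f\delta k_w<1$, sort the pairs by the power of two $t$ with $t/2<|n-n'|\le t$.
For $t=|w|$ apply (\ref{eq:level}) to the sign changes in $w$. For $t<|w|$ every
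such pair lies in the union of two adjacent windows $v,v'\subseteq w$ of length
$t$, and we apply (\ref{eq:level}) to the sign changes in each of these unions.
A window occurs in at most two unions, and
$(k_v+k_{v'})^{3/2}\le2(k_v^{3/2}+k_{v'}^{3/2})$. Together the two cases give our
last estimate, which is trivial for $f=0$.
\begin{proposition}\label{prop:light}
For every window $w$, every $H\ge1$ and every set $F\subseteq[0,1]$ of measure $f$,
$$
\frac1H\int_F\sum_{H<h\le2H}Q_w(h\theta)\dd\theta
\le10fk_w+O\Big(\frac{fk_w^2}H+\sqrt{\frac fH}\,\sum_{v\subseteq w}k_v^{3/2}\Big),
$$
where $v$ ranges over all windows contained in $w$, including $w$ itself.
\end{proposition}

\section{Results}
We begin with the worst $\alpha$. A good sequence for this problem has long runs:
we take blocks of equal terms of length about $N^{1/3}$ and choose the signs of
the blocks by partial colouring. The construction and its proof are given in
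Appendix~\ref{sec:sequence}.
\begin{proposition}\label{prop:upper}
There is an infinite $\pm1$ sequence with $D(N)=O(N^{1/3})$.
\end{proposition}

To see that this cannot be improved, take any sequence of length $N$ and write
$D=D(N)\ge1$. We show that $D\ge\frac19N^{1/3}$, and for this we may assume that
$D\le N/2$. Intervals are quasi-progressions, so $|\sum_{n\in W}x_n|\le D$ for every
interval $W\subseteq[1,N]$. Proposition~\ref{prop:saw} then gives
$|\sum_{n\in W}g_n\psi(n\theta)|\le D+\frac12\le\frac32D$. We add this over
$W=[a,N]$, $a=1,\dots,N$, and apply Proposition~\ref{prop:counters}. The result is
a constraint on the counters:
$$
\frac1{12}\sum_{d\le N}J(d)\,c_d^2\le\frac94N^2D^2 .
$$
No run of equal terms is longer than $D$, so $(N/2,N]$ contains at least
$\lfloor N/(2D)\rfloor\ge N/(4D)$ sign changes. If $d$ is one of them, the $d$-th
counter reads just one symbol, and $c_d^2=1$. Thus
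$$
\frac1{12}\cdot\frac6{\pi^2}\cdot\frac{N^2}4\cdot\frac N{4D}\le\frac94N^2D^2,
$$
that is, $N\le72\pi^2D^3<9^3D^3$.
\begin{theorem}\label{thm:worst}
Every $\pm1$ sequence of length $N$ has $D(N)\ge\frac19N^{1/3}$.
\end{theorem}
Together with Proposition~\ref{prop:upper}, this answers the first question.
\begin{corollary}
The discrepancy of the family of quasi-progressions in $\{1,\dots,N\}$ is
$\Theta(N^{1/3})$.
\end{corollary}

We turn to a typical $\alpha$. Let $\omega$ be a positive non-decreasing function
on $[0,\infty)$. Khintchine's theorem~\cite{Khintchine} (see also~\cite{Beck94})
states that, if $\sum_m1/\omega(m)<\infty$, then for almost every $\beta$ the number
of $i\le k$ for which the fractional part of $i\beta$ lies in an interval
$I\subseteq[0,1)$ is $k|I|+O(\log k\cdot\omega(\log\log k))$. Now
$\lfloor i\alpha\rfloor$ is even exactly when the fractional part of $i\alpha/2$ is
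less than $\frac12$. So we have the following known fact.
\begin{proposition}\label{prop:alt}
If $\sum_m1/\omega(m)<\infty$, then the sequence $x_n=(-1)^n$ has
$D_\alpha(N)=O(\log N\cdot\omega(\log\log N))$ for almost every $\alpha\ge1$.
\end{proposition}

The rest of this section proves the converse for all sequences. Let
$\sum_m1/\omega(m)=\infty$, and rescale so that $\omega\ge1$. Suppose, for a
contradiction, that some sequence satisfies
\begin{equation}\label{eq:assume}
D_\alpha(N)=O(\log N\cdot\omega(\log\log N))
\quad\text{for a set of $\alpha$ of positive measure,}
\end{equation}
where the constant may depend on $\alpha$. We shall construct a set
$E\subseteq[0,1)$ whose gaps have infinite total length.

\paragraph{Stages.}
Call a positive integer $m$ a \emph{stage} if $\omega(m)\le m^2$. The sum of
$1/\omega(m)$ over the stages still diverges. At stage $m$ put
$$
\lambda=2^m,\qquad N=2^{100\lambda},\qquad\varphi=\lambda\,\omega(m),
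$$
so that $\lambda\le\varphi\le\lambda m^2$. We consider only windows contained in the
window $(N,2N]$, and $H$ ranges over the $\lambda$ values
$2^{\lambda+1},2^{\lambda+2},\dots,2^{2\lambda}$. Given $H$, put $y_w=k_w/H$. We call
a window $w$ \emph{heavy} if $y_w>\varphi$, and \emph{light} otherwise.

For every $H$, every positive integer $M\le m$, every power of two
$T\le2^{4\lambda}$ and every $|s|<T$, apply Proposition~\ref{prop:single} to
$$
\mathcal W=\{w\cap(w+s): w\text{ heavy},\ |w|=T\},\qquad
\mathcal J=\{Mh:H<h\le2H\},
$$
with $B=2MH$. For large $m$ there are at most $2^{5\lambda}$ such applications, and
$B\le2^{3\lambda}$. Each error function $\rho$ has norm $O(2^{63\lambda})$. By
Chebyshev's inequality all of them are at most $2^{70\lambda}$ outside a set of
measure $O(2^{-9\lambda})$, and these measures are summable over $m$.

Since $\log\log2N\le m$ for large $m$, assumption (\ref{eq:assume}) and the
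Borel--Cantelli lemma give constants $C,m_0$ and a set $E_0\subseteq(0,1]$ of
positive measure with the following property. For every $\theta\in E_0$ and every
stage $m\ge m_0$ we have $D_{1/\theta}(2N)\le C\varphi$, and all the errors
$\rho(\theta)$ are at most $2^{70\lambda}$. By the Lebesgue density theorem there
are integers $a$ and $M\ge1$ for which
$$
E=(ME_0-a)\cap[0,1)
$$
has measure at least $1-\frac1{2000}$.

From now on $m$ is a large stage. Implied constants may depend on the objects just
fixed, but not on $m$, $H$ or the windows, and $o(1)$ refers to $m\to\infty$.
Summing Proposition~\ref{prop:single} over $s$ and dividing by $T$, we find that for
every $\theta\in E$ and every power of two $T\le2^{4\lambda}$,
\begin{equation}\label{eq:heavy}
\frac1H\sum_{H<h\le2H}\ \sum_{\substack{w\text{ heavy}\\|w|=T}}Q_w(h\theta)
\ll\sum_{\substack{w\text{ heavy}\\|w|=T}}k_w\frac{\varphi^2}{y_w}+2^{70\lambda}.
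\end{equation}

\paragraph{Distribution of the sign changes.}
Fix one slope $\theta\in E_0$. By (\ref{eq:member}), a run of $r$ equal terms contains
at least $\theta r-1$ members of its quasi-progression. So all runs in $[1,2N]$ have
length $O(\varphi)$. A window $w$ consists of at most $k_w+1$ runs, whence
\begin{equation}\label{eq:dense}
|w|\le\lambda^2\max(k_w,1).
\end{equation}
In particular, the number $K$ of sign changes in $(N,2N]$ is at least $N/\lambda^2$.

Call a window $v$ with $|v|\ge2$ \emph{lopsided} if one of its halves contains more
than three quarters of its sign changes. For $|v|\ge2$ and $k_v\ge1$ let
$b_v\in[0,1]$ be the binary entropy of the proportion of these sign changes that
lie in the left half. Summing over all such $v$, we have $\sum k_v=K\log_2N$. The
chain rule for the entropy of a uniformly chosen sign change gives
$\sum k_vb_v=K\log_2K$. As $1-b_v\gg1$ for lopsided $v$, it follows that
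\begin{equation}\label{eq:entropy}
\sum_{v\text{ lopsided}}k_v\ll K\log_2(N/K)\le2mK.
\end{equation}

If $v'$ and $v''$ are the halves of $v$, then
$k_v^{3/2}-k_{v'}^{3/2}-k_{v''}^{3/2}$ is non-negative, and it is at least
$\frac15k_v^{3/2}$ unless $v$ is lopsided. Over the windows $v\subseteq w$ these
differences telescope to at most $k_w^{3/2}$. Windows of length one, which do not
count as lopsided, contribute $k_w$ to $\sum_{v\subseteq w}k_v^{3/2}$. Hence
\begin{equation}\label{eq:balanced}
\sum_{v\subseteq w,\ v\text{ not lopsided}}k_v^{3/2}\le6k_w^{3/2}.
\end{equation}

\paragraph{One value of $H$.}
A \emph{gap} is a maximal dyadic interval $[j2^{-i},(j+1)2^{-i})\subseteq[0,1)$ that
is disjoint from $E$. Let $f_\ell$ be the total measure of the gaps of length $\ell$.
Gaps are disjoint and do not depend on the stage, and
\begin{equation}\label{eq:gaps}
\sum_\ell f_\ell\le\frac1{2000}.
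\end{equation}
Put $\ell_0=2^{-5\lambda}$. Partition $[0,1)$ into the gaps longer than $\ell_0$ and
dyadic intervals of length $\ell_0$. The dyadic parent of every part $I$ contains a
point $\theta_I\in E$.

Fix $H$. By Parseval's theorem,
$$
\mu(F)=\frac1{HK}\sum_{H<h\le2H}\int_F|P_{(N,2N]}(h\theta)|^2\dd\theta
$$
is a probability measure on $[0,1)$. The $h$-th integrand has period $1/h$, so a gap
$I$ longer than $1/(8H)$ has $\mu(I)\le|I|+1/H\le9|I|$.

Now let $\ell$ be a dyadic length with $\ell_0\le\ell\le1/(8H)$. Let $F$ be the union
of the parts of length $\ell$, and let $f$ be its measure. We use windows of length
$T=1/(8H\ell)\le2^{4\lambda}$. Write $P_{(N,2N]}=P_A+P_{A'}$, where $A$ is the union of
the heavy windows and $A'$ that of the light ones, and use
$|P_A+P_{A'}|^2\le2|P_A|^2+2|P_{A'}|^2$. On each part $I$ apply
Proposition~\ref{prop:local} to $A$ with $\theta_0=\theta_I$. Apply it also to $A'$
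with every $\theta_0\in I$, and average over $\theta_0$. This gives
$$
\mu(F)\le\frac{80}{HK}\sum_{H<h\le2H}\Big(\ell\sum_{I\subseteq F}\,\sum_{w\text{ heavy}}Q_w(h\theta_I)
+\sum_{w\text{ light}}\int_FQ_w(h\theta)\dd\theta\Big),
$$
where $w$ ranges over windows of length $T$. We bound the heavy terms by
(\ref{eq:heavy}), noting that $2^{70\lambda}=o(K)$. We bound the light terms by
Proposition~\ref{prop:light} and (\ref{eq:balanced}). The outcome is
\begin{equation}\label{eq:onelength}
\mu(F)\le(800+o(1))f+O\big(\Delta(H,\ell)+\Gamma(H,\ell)\big),
\end{equation}
where
\begin{align*}
\Delta(H,\ell)&=\sum_{w\text{ heavy}}\frac{k_w}K\cdot\frac{f\varphi^2}{y_w}
+\sum_{w\text{ light}}\frac{k_w}K\big(fy_w+\sqrt{fy_w}\big),\\
\Gamma(H,\ell)&=\sum_{w\text{ light}}\ \sum_{v\subseteq w,\ v\text{ lopsided}}
\frac{k_v}K\sqrt{\frac{k_v}H}.
\end{align*}
For $\ell=\ell_0$ we have $T\ge2^{3\lambda-3}$, so (\ref{eq:dense}) gives
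$y_w\ge2^{\lambda-3}/\lambda^2$ for every $w$. Then all windows are heavy, the term
$800f$ does not arise, and $\mu(F)=o(1)$. For $\ell>\ell_0$ we have $f=f_\ell$. Adding
up over the partition and using (\ref{eq:gaps}), we obtain
$1\le\frac25+o(1)+O(\sum_\ell(\Delta+\Gamma))$. Therefore
\begin{equation}\label{eq:oneH}
\sum_{\ell_0<\ell\le1/(8H)}\big(\Delta(H,\ell)+\Gamma(H,\ell)\big)\gg1.
\end{equation}

\paragraph{All values of $H$.}
We add (\ref{eq:oneH}) over the $\lambda$ values of $H$. Consider $\Gamma$ first. The
pair $(H,\ell)$ is determined by $H$ and $|w|$, and $w$ is light only when
$H\ge k_w/\varphi$. For $v\subseteq w$ with $k_v\ge1$, inequality (\ref{eq:dense})
gives $k_v/k_w\le\min(1,\lambda^2|v|/|w|)$, so that
$\sum_{w\supseteq v}\sqrt{k_v/k_w}\ll m$. By (\ref{eq:entropy}),
$$
\sum_{H,\ell}\Gamma(H,\ell)
\ll\sum_{v\text{ lopsided}}\frac{k_v}K\sum_{w\supseteq v}\sqrt{\frac{\varphi k_v}{k_w}}
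\ll m^2\sqrt\varphi=o(\lambda).
$$

Next, $\Delta(H,\ell)$ is an average over the $K$ sign changes $n$, each of which
contributes the term belonging to its window. Fix $n$ and $\ell$. When $H$ is doubled,
the window of $n$ is replaced by one of its halves, so $y_w=k_w/H$ decreases by a factor
of at least $2$. The terms with $y_w>\varphi$ and the terms with $y_w\le\varphi$ are thus
both dominated by geometric series, and
$$
\sum_H\Delta(H,\ell)\ll\varphi f_\ell+\sqrt{\varphi f_\ell}.
$$
Let $G_m$ be the sum of $f_\ell$ over the $4\lambda$ dyadic lengths with
$2^{-5\lambda}<\ell\le2^{-\lambda}$. These include all lengths in (\ref{eq:oneH}). By the
Cauchy--Schwarz inequality,
$$
\lambda\ll\varphi G_m+\sqrt{\lambda\varphi G_m},
\qquad\text{and hence}\qquad G_m\gg\frac\lambda\varphi=\frac1{\omega(m)}.
$$
So the sum of $G_m$ over the stages diverges. But each length $\ell$ is counted in at
most three stages, and this contradicts (\ref{eq:gaps}). Assumption (\ref{eq:assume}) is
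refuted, and we have proved our main result.
\begin{theorem}\label{thm:typical}
Let $\omega$ be positive and non-decreasing, with $\sum_m1/\omega(m)=\infty$. For every
infinite $\pm1$ sequence and almost every $\alpha\ge1$,
$$
\limsup_{N\to\infty}\frac{D_\alpha(N)}{\log N\cdot\omega(\log\log N)}=\infty .
$$
\end{theorem}
In particular, for almost every $\alpha$ we have $D_\alpha(N)\ge\log N\log\log N$
infinitely often. Together with Proposition~\ref{prop:alt}, the theorem answers the second
question.
\begin{corollary}
Let $\omega$ be positive and non-decreasing. A $\pm1$ sequence with
$D_\alpha(N)=O(\log N\cdot\omega(\log\log N))$ for almost every $\alpha\ge1$ exists if,
and only if, $\sum_m1/\omega(m)<\infty$.
\end{corollary}

\section{Discussion}
We have found the order of the discrepancy of quasi-progressions for the worst
difference, and an exact criterion for almost every difference. The two problems have
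very different optimal sequences. The alternating sequence is optimal for a typical
$\alpha$, yet its discrepancy is linear at $\alpha=2$. A sequence that is optimal for the
worst $\alpha$ has only $O(N^{2/3})$ sign changes in $(N/2,N]$, by the constraint on the
counters. It therefore has runs of length $\gg N^{1/3}$, and these make $D_\alpha(N)$ of
order $N^{1/3}$ for every fixed $\alpha$. No sequence is optimal for both problems.

Neither theorem gives information about integer differences, since both proofs are blind
to null sets of slopes. It would be interesting to know how large the exceptional set in
Theorem~\ref{thm:typical} can be, for instance the Hausdorff dimension of the set of
$\alpha$ for which $D_\alpha(N)$ is bounded. We also leave open the best constant in
Theorem~\ref{thm:worst}, and whether the order $N^{1/3}$ is attained by a sequence given by
a simple formula.

\appendix
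\section{An infinite sequence with $D(N)=O(N^{1/3})$}\label{sec:sequence}
We prove Proposition~\ref{prop:upper} by iterated partial colouring, following the method
of Spencer~\cite{Spencer} and of Matou\v{s}ek and Spencer~\cite{MS}. We use the following
theorem of Lovett and Meka~\cite{LM}, with their accuracy parameter sent to zero. Let
$z\in[-1,1]^r$, and let finitely many vectors $u\in\mathbb R^r$ be given, with numbers
$c_u\ge0$ such that $\sum_u\exp(-c_u^2/16)\le r/16$. Then there is $z'\in[-1,1]^r$, with at
least $r/2$ coordinates equal to $\pm1$, such that $|\langle z'-z,u\rangle|\le c_u\|u\|_2$
for every $u$.

For a positive integer $p$ let
$$
v_p(y)=2\lceil(2p+1)y\rceil-\lceil2py\rceil-\lceil(2p+2)y\rceil .
$$
This is a step function of period $1$ with values in $\{-1,0,1\}$, and its total variation
on $[0,1]$ is at most $12p$. We claim that for every $L$ there are signs
$\varepsilon_1,\dots,\varepsilon_L$ such that
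\begin{equation}\label{eq:signs}
\sum_{p\le t}\varepsilon_pv_p(y)=O(\sqrt L)\qquad\text{for all }t\le L\text{ and all real }y.
\end{equation}

Start from the zero vector in $[-1,1]^L$. Suppose that the set $A$ of coordinates not yet
equal to $\pm1$ has size $r\ge1$. Consider the finite family of vectors indexed by $p\in A$
whose entries are $v_p(y)$ for $p\le t$ and $0$ for $p>t$, where $0\le t\le L$ and $y$ is
real.

As $y$ runs through $[0,1]$, the vector $(v_p(y))_{p\in A}$ travels an $\ell_1$ distance of at
most $12Lr$. So for each $i\ge0$ we can choose at most $1+12L2^i$ of its values such that
every value is within $\ell_1$ distance $r2^{-i}$ of a chosen one. We also round the number of
$p\in A$ with $p\le t$ down to a multiple of $\lceil r2^{-i}\rceil$. This gives a subfamily
$\mathcal N_i$ of at most $26L4^i$ vectors that approximates the whole family within $\ell_1$
distance $2r2^{-i}$. It is the whole family as soon as $2^i>2r$, and we stop at the first
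such $i$.

Let $\mathcal D_0=\mathcal N_0$. For $i\ge1$ let $\mathcal D_i$ consist of the differences between
each vector of $\mathcal N_i$ and one approximation to it in $\mathcal N_{i-1}$. Every vector of
the family is a sum of one member of each $\mathcal D_i$. The members of $\mathcal D_i$ have
entries of size at most $2$, so they satisfy $\|u\|_2^2\le8r2^{-i}$. For $u\in\mathcal D_i$ take
$c_u^2=16\log(832\cdot8^iL/r)$. Then
$$
\sum_u\exp(-c_u^2/16)\le\sum_{i\ge0}\frac{26L4^i\,r}{832\cdot8^iL}=\frac r{16}.
$$
So we can fix at least half of the coordinates in $A$, while changing every sum in
(\ref{eq:signs}) by
$$
\ll\sum_{i\ge0}\sqrt{r2^{-i}\log(832\cdot8^iL/r)}\ll\sqrt{r\log(2L/r)}\ll(rL)^{1/4}.
$$
As $r$ at least halves in every round, these changes add up to $O(\sqrt L)$. This proves
(\ref{eq:signs}).

We now define the sequence. Let $x_1=\dots=x_7=1$. For $j\ge1$ put $b=2^j$ and $L=4^{j+1}$,
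and take signs satisfying (\ref{eq:signs}). The range $[8^j,8^{j+1})$ is the union of the
blocks $[2pb,(2p+2)b)$ with $L/8\le p<L$. Set $x_n=\varepsilon_p$ on the first half of the
$p$-th block and $x_n=-\varepsilon_p$ on its second half.

By (\ref{eq:member}), a quasi-progression of slope $\theta$ that passes through the whole
$p$-th block collects exactly $\varepsilon_pv_p(b\theta)$ from it. Within $[8^j,8^{j+1})$ any
quasi-progression passes through a string of consecutive whole blocks and at most two
incomplete ones. Its sum over this range is therefore $O(\sqrt L+b)=O(2^j)$. Adding over all
$j$ with $8^j\le N$ gives $D(N)=O(N^{1/3})$.
\end{document}
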